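\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref,typearea}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{defini}[teo]{Definition}
\newtheorem{ques}[teo]{Question}
\newtheorem{conv}[teo]{Convention}
\numberwithin{equation}{section}

\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MT}{\mathrm{MT}}
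\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\arith}{\mathrm{arith}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HP}{\textup{(P)}}
\newcommand{\HPCM}{\textup{(P$_{\mathrm{CM}}$)}}

\title[Bi-$\oQ$-structures and analytic subspaces]{Periods of bi-$\oQ$-structures on arbitrary Shimura varieties and the hyperbolic analytic subspace conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Ullmo and Yafaev showed that the tangent space at a CM point of a Shimura variety is a sum of bi-$\oQ$-lines, computed the periods of these lines for $\AAA_g$, and conjectured an analogue, in two parts, of W\"ustholz's analytic subgroup theorem. We compute the periods for every Shimura variety, including the exceptional ones, and show that they are transcendental. We disprove the second part of the conjecture for $\AAA_g$ for all $g\ge 2$; for $g=2$ it fails at every CM point to which it applies.

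Taking as input the period conjecture for abelian varieties, for which we refer to a December 2026 preprint of OpenAI, we determine all bi-$\oQ$-subvarieties of the tangent space. With the same input we prove the first part of the conjecture, in a non-linear form, for all Shimura varieties of abelian type and for the special points of all Shimura varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prologue and motivation}
Let $\oQ\subseteq\CC$ be the field of algebraic numbers, and write $x\simeq y$ when $x/y\in\oQ^*$. Take an imaginary quadratic point $o$ of the upper half plane with $j(o)\ne 0,1728$. Both $\tau-o$ and $j(\tau)-j(o)$ deserve to be called algebraic coordinates at $o$. They are compared by the classical formula $j'(o)\simeq\theta^2/\pi$, where $\theta$ is a holomorphic period of the corresponding CM elliptic curve.

Gao, Ullmo and Yafaev \cite{GUY} study this comparison on a connected Shimura variety $S=\Gamma\backslash X$, with datum $(\bG,X)$ and uniformization $u\colon X\to S$. At a special point $o$, the tangent space $T_oX$ has a \textit{geometric} $\oQ$-structure, coming from the compact dual $X^\vee$, and an \textit{arithmetic} one, coming from the model of $S$ over $\oQ$. We call a subspace or a closed subvariety of $T_oX$ \textit{geometric}, \textit{arithmetic} or \textit{bi-$\oQ$} if it is defined over $\oQ$ for the first structure, for the second, or for both. On a bi-$\oQ$-line the two structures differ by a scalar, its \textit{period}.

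Their main results \cite[Thm.~1.4 and 1.5]{GUY} are that $T_oX$ is a direct sum of bi-$\oQ$-lines, and that for $S=\AAA_g$ the periods are the numbers $\theta_j\theta_{j'}/\pi$, where the $\theta_j$ are the holomorphic periods of the abelian variety at $o$. This leaves the following questions.

\begin{ques}
What are the periods for an arbitrary Shimura variety? Which subspaces of $T_oX$ are bi-$\oQ$? Which arithmetic subspaces pass through a given point above $S(\oQ)$?
\end{ques}

\subsection{Periods of arbitrary Shimura varieties}
Let $\bT_o$ be the image in $\bG^{\ad}$ of the Mumford--Tate group $\MT(o)$, and let $\mu$ be its Hodge cocharacter. Choose a maximal $\QQ$-torus $\bT\supseteq\bT_o$ of $\bG^{\ad}$. It splits over a CM field $L\subseteq\oQ$ which is Galois over $\QQ$. The bi-$\oQ$-lines found in \cite{GUY} are the root spaces of $\bT$ in $T_oX$. Let $\alpha_\chi$ be the period attached to the root $\chi$.

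\begin{conv}
We view a CM type $\Phi$ of $L$ as a subset of $\Gal(L/\QQ)$, with characteristic function $\one_\Phi$, and we let $A_\Phi$ be an abelian variety over $\oQ$ of type $(L,\Phi)$. If $\id\in\Phi$, then $\theta_\Phi$ denotes a non-zero period of a holomorphic $1$-form on $A_\Phi$, defined over $\oQ$, on which $L$ acts through $\id$. It is well defined up to $\oQ^*$.
\end{conv}

\begin{teo}\label{ThmPeriods}
Let $(\bG,X)$ be any connected Shimura datum, let $o\in X$ be special, and let $\chi$ run over the roots of $\bT$ in $T_oX$.
\begin{enumerate}
\item[(i)] For each $\chi$ there are CM types $\Phi,\Psi$ of $L$, containing $\id$, such that
\begin{equation}\label{EqTypes}
\langle\sigma\chi,\mu\rangle=\one_\Phi(\sigma)+\one_\Psi(\sigma)-1\qquad\text{for all }\sigma\in\Gal(L/\QQ).
\end{equation}
For any such pair we have $\alpha_\chi\simeq\theta_\Phi\theta_\Psi/\pi$.
\item[(ii)] Each $\alpha_\chi$ is transcendental. Hence no non-zero vector of $T_oX$ is rational for both $\oQ$-structures.
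\item[(iii)] There exists $t\in\bT_o(\CC)$ such that $\alpha_\chi\simeq\chi(t)$ for all $\chi$.
\end{enumerate}
\end{teo}

Thus the shape of the formula for $\AAA_g$ persists even in types $E_6$ and $E_7$, where $S$ does not parametrize abelian varieties.

The link between CM periods and derivatives of automorphic functions on classical domains goes back to Shimura \cite{Sh}; see \cite{SW} for transcendence results in that setting. For curves, (ii) is due to Cohen and Wolfart; see \cite[Prop.~1.6]{GUY}. Part (iii) can also be extracted from the canonical models of automorphic vector bundles of Harris \cite{Ha} and Milne \cite[Ch.~III]{Mi90}. What we add is the factorization (i) into two holomorphic periods, which gives (ii) in all types. Our proof does not use those models. It passes to subgroups of type $A_1$ over a totally real field, a device which we borrow from the work of Piatetski-Shapiro, Borovoi and Milne on conjugates of Shimura varieties; see \cite{Mi83}.

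To find all relations among the $\alpha_\chi$ we need Grothendieck's period conjecture for abelian varieties:
\begin{itemize}
\item[\HP] \textit{For every abelian variety $A$ over $\oQ$, the periods of $H^1(A)$ generate a field of transcendence degree $\dim\MT(A)$.}
\end{itemize}
Write \HPCM{} for its restriction to CM abelian varieties. The December 2026 preprint \cite{OAI} announces the genericity of the de Rham--Betti comparison for systems of geometric origin. That preprint has not been refereed, and we know it only through \cite{Xi} and \cite{Wa}. These papers quote the CM case from it as a theorem; see \cite[Input~3.1]{Xi} and \cite[\S3.1]{Wa}. We understand the general results described in \cite[\S4]{Xi} to contain \HP, although \HP{} is not stated there verbatim. We therefore display \HP{} or \HPCM{} as a hypothesis wherever it is used. Theorems~\ref{ThmPeriods} and~\ref{ThmCounter} use neither.

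\begin{teo}\label{ThmBiQbar}
Let $(\bG,X)$ be any connected Shimura datum, let $o$ be special, and assume \HPCM.
\begin{enumerate}
\item[(i)] A geometric or arithmetic subvariety of $T_oX$ is bi-$\oQ$ if and only if it is stable under $\bT_o$.
\item[(ii)] We have $\alpha_\chi\simeq\alpha_{\chi'}$ if and only if $\chi$ and $\chi'$ agree on $\bT_o$. The transcendence degree of the field generated by the $\alpha_\chi$ is the dimension of the image of $\bT_o(\CC)$ in $\mathrm{GL}(T_oX)$.
\end{enumerate}
\end{teo}

\subsection{The Hyperbolic Analytic Subspace Conjecture}
Identify $X$ with its Harish--Chandra realization $\cD\subseteq T_oX$ centred at $o$. The following analogue of W\"ustholz's theorem \cite{Wu} is \cite[Conj.~1.8 and 10.1]{GUY}.

\begin{conj}[Gao--Ullmo--Yafaev]\label{HASC}
Let $z\in\cD$ satisfy $u(z)\in S(\oQ)$, and let $V\subseteq T_oX$ be an arithmetic subspace containing $z$.
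\begin{enumerate}
\item[(A)] There is a bi-$\oQ$-subspace $V'$ with $z\in V'\subseteq V$.
\item[(B)] If $\MT(o)$ is a maximal torus, then $V'$ may be chosen to be the tangent space of a Shimura subvariety through $u(o)$ and $u(z)$.
\end{enumerate}
\end{conj}

We say that $z\in X$ is \textit{of abelian type} if there are a complex abelian variety $A$ and an isomorphism $\MT(A)^{\ad}\to\MT(z)^{\ad}$ compatible with the morphisms from the Deligne torus $\SSS$. Special points are of abelian type. So is every point of $X$ if $(\bG,X)$ is of abelian type, as one sees by lifting the point to a datum of Hodge type. Let $X_z:=\MT(z)(\RR)^+z$ be the smallest special subdomain containing $z$.

\begin{teo}\label{ThmSubspace}
Let $(\bG,X)$ be any connected Shimura datum and let $o$ be special. Let $z\in\cD$ be of abelian type with $u(z)\in S(\oQ)$. Assume \HP, or only \HPCM{} if $z$ is special. Then the smallest arithmetic subvariety of $T_oX$ containing $z$ is the Zariski closure of $\bT_o(\CC)\cdot X_z$, and it is bi-$\oQ$.

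Its linear span $V_z$ is bi-$\oQ$, and is the smallest arithmetic subspace containing $z$. In particular \textup{(A)} holds for $z$, with $V'=V_z$.
\end{teo}

So $V$ contains a special subdomain through $z$. Part (B) asks for one which also passes through $o$. This is possible in type $A_1$ (Proposition~\ref{PropA1}), but not in general.

\begin{teo}\label{ThmCounter}
Part \textup{(B)} of Conjecture~\ref{HASC} is false for $\AAA_g$ for every $g\ge2$. More precisely, let $o\in\FH_g$ be a special point such that $\MT(o)$ is a maximal torus.
\begin{enumerate}
\item[(i)] If $g=2$, there is a bi-$\oQ$-plane $V\subseteq T_o\FH_2$ such that the special points are dense in $V\cap\cD$ for the usual topology, while the special subdomains through $o$ with tangent space in $V$ all lie in one line.
\item[(ii)] Part \textup{(B)} fails at $o$ whenever the abelian variety at $o$ contains an abelian surface.
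\end{enumerate}
\end{teo}

We do not prove (A) for points which are not of abelian type. Such points occur only if $\bG^{\ad}$ has a factor of type $D$, $E_6$ or $E_7$, and \HP{} says nothing about them.

\subsection{Organization of the article}
Section~\ref{SecPrelim} collects the facts that we use about bi-$\oQ$-structures. The periods are computed in \S\ref{SecPeriods}. In \S\ref{SecTorus} we assemble them into a point of $\bT_o$, which completes Theorem~\ref{ThmPeriods} and gives Theorem~\ref{ThmBiQbar}. Theorem~\ref{ThmSubspace} is proved in \S\ref{SecFirst}. Theorem~\ref{ThmCounter} is proved in \S\ref{SecSecond}, which depends only on \S\ref{SecPrelim} and begins with an example that can be checked by hand.

\section{Bi-$\oQ$-spaces arising from Shimura varieties: Preliminaries}\label{SecPrelim}

We follow the conventions of \cite[\S4]{GUY} on connected Shimura data. Neither the arithmetic structure nor the condition $u(z)\in S(\oQ)$ depends on $\Gamma$, so we always take $\Gamma$ to be a neat congruence subgroup.

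\subsection{Functoriality}\label{SubsecFunct}
A morphism $(\bG',X')\to(\bG,X)$ induces a morphism of compact duals and, for suitable levels, a morphism of Shimura varieties. Both are defined over $\oQ$; for the second see \cite[Cor.~5.4]{De71} and \cite[Ch.~II]{Mi90}. So the differential at a special point respects both $\oQ$-structures. If it is non-zero on a bi-$\oQ$-line, then the image is a bi-$\oQ$-line with the same period.

In particular $\bG\to\bG^{\ad}$ induces an isomorphism of bi-$\oQ$-structures. We may therefore assume that the given group $\bG$ is adjoint, and we do so in \S\ref{SecPeriods}--\ref{SecFirst}.

\subsection{Root lines}\label{SubsecRoots}
Put $\Fm:=T_oX$, with its two $\oQ$-structures $\Fm_{\geom}$ and $\Fm_{\arith}$. Each root $\chi$ of $\bT$ satisfies $\langle\chi,\mu\rangle\in\{-1,0,1\}$, and it is compact exactly when $\langle\chi,\mu\rangle=0$. We have
\[
\Fm=\bigoplus_{\langle\chi,\mu\rangle=1}\Fm_\chi ,
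\]
where $\Fm_\chi$ is the root line of $\chi$. By \cite[Thm.~5.1$'$]{GUY} each $\Fm_\chi$ is bi-$\oQ$, so the projections $\Fm\to\Fm_\chi$ respect both structures. The period is normalized by
\[
\Fm_\chi\cap\Fm_{\geom}=\alpha_\chi\cdot(\Fm_\chi\cap\Fm_{\arith}).
\]
The Harish--Chandra map embeds $\Fm$ as a Zariski open subset of $X^\vee$. It is defined over $\oQ$ for the geometric structure \cite[Prop.~4.4]{GUY}, and so is the action of $\bT$ on $\Fm$.

\subsection{The Siegel case}
Let $A$ be a polarized CM abelian variety of dimension $g$, and let $\bD\supseteq\MT(A)$ be a maximal $\QQ$-torus of $\GSp(H_1(A,\QQ))$. Let $\nu$ be the multiplier and let $\epsilon_1,\dots,\epsilon_g$ be the characters of $\bD$ on $\Lie A$. Write $\theta_j$ for the holomorphic period of the eigenform attached to $\epsilon_j$.

\begin{teo}[{\cite[Thm.~7.4 and Cor.~3.1]{GUY}}]\label{ThmSiegel}
In the tangent space of $\FH_g$ at the point given by $A$, the line of character $\epsilon_j\epsilon_{j'}\nu^{-1}$ has period $\theta_j\theta_{j'}/\pi$. This number is transcendental.
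\end{teo}

The transcendence statement is a consequence of W\"ustholz's theorem.

\section{Periods of Shimura varieties: Reduction to the Siegel case}\label{SecPeriods}

Here we prove parts (i) and (ii) of Theorem~\ref{ThmPeriods}. The datum $(\bG,X)$ need not map to a Siegel datum, but we show that each root line can be carried into one separately.

\subsection{The CM types attached to a root}
The Cartan involution defined by $o$ is trivial on $\bT$, so $\bT(\RR)$ is compact. Hence complex conjugation $c$ acts by $-1$ on $X^*(\bT)$. This is why $\bT$ splits over a Galois CM field $L$. Let $F$ be the maximal totally real subfield of $L$.

Fix a root $\chi$ with $\langle\chi,\mu\rangle=1$, and put $n(\sigma):=\langle\sigma\chi,\mu\rangle$. Since $\sigma\chi$ is a root,
\[
n(\sigma)\in\{-1,0,1\},\qquad n(c\sigma)=-n(\sigma),\qquad n(\id)=1 .
\]
Put every $\sigma$ with $n(\sigma)=1$ in both $\Phi$ and $\Psi$. From each pair $\{\sigma,c\sigma\}$ on which $n$ vanishes, put one element in $\Phi$ and the other in $\Psi$. This produces CM types satisfying \eqref{EqTypes}, and all solutions arise in this way. Fix one such pair.

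\subsection{A subdatum of type $A_1$}
Let $\bG':=\Res_{F/\QQ}\bG_F$. Then $\bG'_\RR$ is a product of copies of $\bG_\RR$ indexed by the embeddings $v\colon F\to\RR$. Put $X':=\prod_vX$ and $o':=(o)_v$. The pair $(\bG',X')$ is a connected Shimura datum. Indeed (SV1) and (SV2) hold factor by factor, and (SV3) holds because the map from $\bG$ to a simple factor of $\bG'$ factors through an embedding of a simple factor of $\bG$.

Let $\ell\subseteq T_{o'}X'$ be the copy of $\Fm_\chi$ in the factor $v=\id$. It is a root line of the maximal torus $\Res_{F/\QQ}\bT_F$. The diagonal map $T_oX\to T_{o'}X'$ and the projection $T_{o'}X'\to\ell$ respect both $\oQ$-structures, and their composite is non-zero on $\Fm_\chi$. So
\begin{equation}\label{EqLine}
\ell\text{ has period }\alpha_\chi .
\end{equation}

The set $\{\pm\chi\}$ is stable under $\Gal(\oQ/F)$, so the torus $(\ker\chi)^\circ$ is defined over $F$. Its centralizer $\bH$ in $\bG_F$ is a connected reductive $F$-group with maximal torus $\bT_F$ and roots $\pm\chi$. If $\sigma\in\Gal(L/\QQ)$ extends $v$, then $\bH\otimes_{F,v}\RR\subseteq\bG_\RR$ has roots $\pm\sigma\chi$. Therefore
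\begin{equation}\label{EqCompact}
\bH^{\ad}\text{ is compact at }v\iff n(\sigma)=0 .
\end{equation}
Put $\bH':=\Res_{F/\QQ}\bH$. The morphism $o'$ factors through $\bH'_\RR$, and it is non-trivial in the $\QQ$-simple group $\bH'^{\,\ad}$ because $n(\id)=1$. Thus $(\bH',\bH'(\RR)^+o')$ is a Shimura subdatum of $(\bG',X')$. Its tangent space at $o'$ contains $\ell$.

\begin{lem}\label{LemUnitary}
For some $b\in F^*$, the group $\bH^{\ad}$ is isomorphic over $F$ to the adjoint unitary group of the Hermitian form $x_1\bar y_1+bx_2\bar y_2$ on $L^2$, in such a way that the image of $\bT_F$ is the diagonal torus and $\chi(\mathrm{diag}(t_1,t_2))=t_1/t_2$. Moreover $\sigma(b)>0$ if and only if $n(\sigma)=0$.
\end{lem}

\begin{proof}
Being a form of $\mathrm{PGL}_2$, the group $\bH^{\ad}$ is $Q^*/F^*$ for a quaternion algebra $Q$ over $F$. The image of $\bT_F$ is a non-split maximal torus which splits over $L$. So it is $L^*/F^*$ for an embedding $L\subseteq Q$. Write $Q=L\oplus Lj$ with $jx=\bar xj$ for $x\in L$, and $j^2=-b$. The reduced norm of $x_1+x_2j$ is $x_1\bar x_1+bx_2\bar x_2$.

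Right multiplication by inverses identifies the group of elements of norm one in $Q$ with the special unitary group of this form, and the elements of $L$ act diagonally. Passing to adjoint groups gives the isomorphism. The roots of the diagonal torus are $(t_1/t_2)^{\pm1}$. Conjugation by $j$ exchanges them, so we can arrange that $\chi=t_1/t_2$. The last assertion is \eqref{EqCompact}.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmPeriods}(i) and (ii)}
Choose $\xi\in L^*$ with $\bar\xi=-\xi$ such that $\mathrm{Tr}_{L/\QQ}(\xi x\bar y)$ polarizes the Hodge structure of type $\Phi$ on $L$. This is a condition on the signs of the numbers $\mathrm{Im}\,\sigma(\xi)$. The element $b\xi$ then polarizes the type obtained from $\Phi$ by replacing $\sigma$ with $c\sigma$ whenever $\sigma(b)<0$. By Lemma~\ref{LemUnitary} and the description of $\Phi$ and $\Psi$, this type is $c\Psi$.

Consequently $W:=L^2$, with the symplectic form
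\[
\mathrm{Tr}_{L/\QQ}\bigl(\xi(x_1\bar y_1+bx_2\bar y_2)\bigr),
\]
is the polarized rational homology of $A:=A_\Phi\times A_{c\Psi}$. Let $\bU\subseteq\GSp(W)$ be the group of $L$-linear similitudes, and let
\[
\bD:=\{\mathrm{diag}(t_1,t_2): t_1\bar t_1=t_2\bar t_2\in\mathbb{G}_{\mathrm m}\}\subseteq\bU .
\]
Then $\bD$ is a maximal torus of $\GSp(W)$, and the Hodge structure of $A$ is a morphism $o_1\colon\SSS\to\bD_\RR$. The pair $(\bU,\bU(\RR)^+o_1)$ is a subdatum of the Siegel datum of $W$.

By Lemma~\ref{LemUnitary} we have $\bU^{\ad}=\bH'^{\,\ad}$. The images of $o_1$ and $o'$ in this group factor through the diagonal torus, whose character group is generated by the $\sigma\circ(t_1/t_2)$. The Hodge cocharacter of $o'$ pairs with $\sigma\circ(t_1/t_2)$ to $n(\sigma)$. That of $o_1$ pairs with it to
\[
\one_\Phi(\sigma)-\one_{c\Psi}(\sigma)=\one_\Phi(\sigma)+\one_\Psi(\sigma)-1=n(\sigma).
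\]
So the two images coincide.

By \S\ref{SubsecFunct} we can now transport $\ell$, without changing its period, to the common adjoint datum, then to the datum of $\bU$, and finally to the Siegel datum. There it becomes the line on which $\bD$ acts by
\[
t_1/t_2=t_1\,\bar t_2\,\nu^{-1}.
\]
The character $t_1$ occurs in $\Lie A_\Phi$, with holomorphic period $\theta_\Phi$. The character $\bar t_2$ occurs in $\Lie A_{c\Psi}$. Its holomorphic period is $\theta_\Psi$, because $A_{c\Psi}$ has type $\Psi$ once the action of $L$ is composed with $c$. Theorem~\ref{ThmSiegel} and \eqref{EqLine} show that $\alpha_\chi\simeq\theta_\Phi\theta_\Psi/\pi$ and that $\alpha_\chi$ is transcendental.

Finally, the components of a vector of $\Fm_{\geom}\cap\Fm_{\arith}$ along the root lines are again rational for both structures. They vanish because no $\alpha_\chi$ is algebraic. \qed

\section{Period elements and bi-$\oQ$-subvarieties}\label{SecTorus}

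In this section we show that a single point of $\bT_o(\CC)$ carries the arithmetic structure to the geometric one.

\subsection{Period elements of abelian varieties}
Let $A$ be an abelian variety over $\oQ$. Put $W:=H_1(A,\QQ)$ and $W_{\dR}:=H^1_{\dR}(A)^\vee$, and let $\beta\colon W_\CC\to W_{\dR}\otimes\CC$ be the isomorphism given by integration.

\begin{defini}
A \textbf{period element} of $A$ is a point $h\in\MT(A)(\CC)$ such that $\beta\circ h^{-1}$ maps $W_{\oQ}$ onto $W_{\dR}$.
\end{defini}

\begin{lem}\label{LemPeriodElement}
Period elements exist. Any period element $h$ has the following properties.
\begin{enumerate}
\item[(i)] If $F^0:=\ker(W_\CC\to\Lie A_\CC)$ is the Hodge filtration, then the subspace $hF^0$ of $W_\CC$ is defined over $\oQ$.
\item[(ii)] We have $\nu(h)\simeq\pi$, where $\nu$ is the multiplier of a polarization.
\item[(iii)] If \HP{} holds for $A$, then $h$ is a generic point of $\MT(A)$ over $\oQ$.
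\end{enumerate}
\end{lem}

\begin{proof}
The group $\MT(A)$ is the stabilizer of the Hodge classes in the spaces $W^{\otimes m}\otimes(W^\vee)^{\otimes m}$. By Deligne's theorem \cite[Thm.~2.11]{De82} these classes are absolute Hodge, so their images under $\beta$ are defined over $\oQ$. The isomorphisms $W_\CC\to W_{\dR}\otimes\CC$ which agree with $\beta$ on these classes thus form a non-empty variety over $\oQ$. If $q$ is a $\oQ$-point of it, then $q^{-1}\beta$ is a period element.

Now let $h$ be any period element and put $q:=\beta h^{-1}$. The subspace $\beta F^0$ is the annihilator of the holomorphic forms, so it is defined over $\oQ$. Since $hF^0=q^{-1}\beta F^0$, we get (i). A polarization $\psi$ on $W$ has a de Rham counterpart $\psi_{\dR}$, defined over $\oQ$, with $\beta^*\psi_{\dR}=2\pi i\,\psi$. The form $q^*\psi_{\dR}=2\pi i\,\nu(h)^{-1}\psi$ is defined over $\oQ$, which gives (ii). For (iii), the entries of $h$ generate the period field of $A$ over $\oQ$, and $\MT(A)$ is connected.
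\end{proof}

\subsection{Conclusion for Theorem~\ref{ThmPeriods}}
Let $B:=\prod_\Phi A_\Phi$, the product being over all CM types of $L$. The next proposition contains Theorem~\ref{ThmPeriods}(iii).

\begin{prop}\label{PropTorus}
There is a surjective homomorphism $r\colon\MT(B)_{\oQ}\to\bT_{o,\oQ}$ with the following property. For every period element $h$ of $B$, the point $t:=r(h)$ satisfies $\chi(t)\simeq\alpha_\chi$ for all roots $\chi$ in $\Fm$. Hence, for a closed subvariety $Y\subseteq\Fm$,
\begin{equation}\label{EqTransfer}
Y\text{ is arithmetic}\iff tY\text{ is geometric}.
\end{equation}
\end{prop}

\begin{proof}
Both tori split over $L$. To a character $\lambda$ of either torus attach the function $n_\lambda\colon\Gal(L/\QQ)\to\ZZ$ whose value at $\sigma$ is the pairing of $\sigma\lambda$ with the Hodge cocharacter. A Mumford--Tate torus is generated by the Galois conjugates of its Hodge cocharacter. So $\lambda\mapsto n_\lambda$ is injective in both cases.

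Let $\epsilon_\Phi$ be the character of $\MT(B)$ on the line of $H_1(A_\Phi,\oQ)$ where $L$ acts through $\id$. Then $n_{\epsilon_\Phi}=\one_\Phi$ and $n_\nu=1$. For $\lambda\in X^*(\bT_o)$ the function $n_\lambda$ is odd, meaning that $n_\lambda(c\sigma)=-n_\lambda(\sigma)$. The group of odd functions is generated by the differences $\one_\Phi-\one_{\Phi'}$, as one sees by taking $\Phi$ and $\Phi'$ which differ in a single pair. We obtain an injection $X^*(\bT_o)\to X^*(\MT(B))$ preserving the functions $n_\lambda$. Let $r$ be the dual surjection.

By \eqref{EqTypes} we have $\chi\circ r=\epsilon_\Phi\epsilon_\Psi\nu^{-1}$. Let $w\in H_1(A_\Phi,\oQ)$ span the line above, and let $\omega$ be the form defining $\theta_\Phi$. The other eigenlines of $L$ pair to zero with $\omega$. So, with $q=\beta h^{-1}$,
\[
\theta_\Phi\simeq\langle\beta w,\omega\rangle=\epsilon_\Phi(h)\langle qw,\omega\rangle\simeq\epsilon_\Phi(h).
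\]
The same holds for $\Psi$. By Lemma~\ref{LemPeriodElement}(ii) and Theorem~\ref{ThmPeriods}(i), we get $\chi(t)\simeq\theta_\Phi\theta_\Psi/\pi\simeq\alpha_\chi$. Thus $t\,\Fm_{\arith}=\Fm_{\geom}$, and \eqref{EqTransfer} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmBiQbar}}
If $Y$ is stable under $\bT_o$, then $tY=Y$. By \eqref{EqTransfer}, $Y$ is then arithmetic if and only if it is geometric. This direction is unconditional.

By \HPCM, Lemma~\ref{LemPeriodElement}(iii) and the surjectivity of $r$, the point $t$ is generic in $\bT_o$ over $\oQ$. Suppose that $Y$ is bi-$\oQ$. Then $Y$ and $tY$ are both geometric. So the closed subset $\{t'\in\bT_o(\CC):t'Y\subseteq tY\}$ is defined over $\oQ$. It contains $t$, hence it is all of $\bT_o(\CC)$, and $Y$ is stable. This proves (i).

Since $t$ is generic, a character of $\bT_o$ takes an algebraic value at $t$ only if it is trivial. Moreover $(\chi(t))_\chi$ is a generic point of the image of $\bT_o$ in $\mathrm{GL}(\Fm)$. This proves (ii). \qed

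\section{Analytic Subspace Conjecture: The first part}\label{SecFirst}

Let $z$ be as in Theorem~\ref{ThmSubspace}, and assume \HP, or \HPCM{} if $z$ is special. Put $\bM:=\MT(z)$. The compact dual of $X_z$ is $X_z^\vee=\bM(\CC)z$. It is an irreducible closed subvariety of $X^\vee$, defined over $\oQ$.

\subsection{Independence of $z$ from the periods}

\begin{prop}\label{PropGeneric}
One can choose $t$ in Proposition~\ref{PropTorus} so that $(z,t)$ is a generic point of $X_z^\vee\times\bT_o$ over $\oQ$.
\end{prop}

\begin{proof}
Choose $A$ as in the definition of a point of abelian type. If $z$ is special, take $A=B$. Let $(\MT(A),X_A)$ be the connected Shimura datum generated by the Hodge structure of $A$. It has the same adjoint datum as $(\bM,X_z)$.

We first check that $A$ is defined over $\oQ$. The Shimura variety of $(\bM,X_z)$ maps to $S$. The Shimura varieties of $(\bM,X_z)$ and $(\MT(A),X_A)$ both map to that of the adjoint datum. These three maps have finite fibres and are defined over $\oQ$. As $u(z)$ is algebraic, so is the point defined by $A$, and so is its image in the Siegel modular variety. Thus $A$ descends to $\oQ$.

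The common adjoint datum also identifies $X_z^\vee$, over $\oQ$, with the $\MT(A)(\CC)$-orbit of the Hodge filtration $F^0$ of $A$. Under this identification $z$ corresponds to $F^0$.

Let $\bM':=\MT(A\times B)\subseteq\MT(A)\times\MT(B)$. Both projections are surjective and $\MT(B)$ is commutative, so
\begin{equation}\label{EqDerived}
\bM'^{\,\der}=\MT(A)^{\der}\times\{1\}.
\end{equation}
Take a period element $(h_1,h_2)$ of $A\times B$. Its components are period elements of $A$ and $B$. Put $t:=r(h_2)$ and $y:=h_1z$. By Lemma~\ref{LemPeriodElement}(i), $y\in X_z^\vee(\oQ)$. So the morphism
\[
f\colon\bM'\longrightarrow X_z^\vee\times\bT_o,\qquad(g_1,g_2)\longmapsto(g_1^{-1}y,\ r(g_2))
\]
is defined over $\oQ$.

The map $f$ is surjective. Indeed its second component is surjective, and by \eqref{EqDerived} we can multiply $g_1$ by any element of $\MT(A)^{\der}(\CC)$ without changing $g_2$; this group acts transitively on $X_z^\vee$. By Lemma~\ref{LemPeriodElement}(iii), $(h_1,h_2)$ is generic in $\bM'$. Hence $f(h_1,h_2)=(z,t)$ is generic in the target.
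\end{proof}

\subsection{Proof of Theorem~\ref{ThmSubspace}}
Let $Y_z:=X_z^\vee\cap\Fm$. It is an irreducible geometric subvariety of $\Fm$. It is the Zariski closure of $X_z$ in $\Fm$, because $X_z$ is open in $X_z^\vee$. Let $Z$ be the Zariski closure of the image of the action map $\bT_o\times Y_z\to\Fm$. Then $Z$ is also the Zariski closure of $\bT_o(\CC)\cdot X_z$. It is geometric and stable under $\bT_o$, so it is bi-$\oQ$.

By Proposition~\ref{PropGeneric}, $tz$ is a generic point of $Z$ for the geometric structure. Let $Y$ be an arithmetic subvariety containing $z$. By \eqref{EqTransfer}, $tY$ is a geometric subvariety containing $tz$. So $tY\supseteq Z$, and therefore $Y\supseteq t^{-1}Z=Z$. This proves the first assertion.

The span $V_z$ of $Z$ is geometric and stable under $\bT_o$, hence bi-$\oQ$. Every arithmetic subspace containing $z$ contains $Z$, hence contains $V_z$. \qed

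\subsection{Shimura curves and Hilbert modular varieties}
For these varieties and their products, the second part of the conjecture follows as well.

\begin{prop}\label{PropA1}
Assume \HP. If all simple factors of $\bG_\CC$ have type $A_1$, then both parts of Conjecture~\ref{HASC} hold.
\end{prop}

\begin{proof}
The datum is of abelian type \cite[2.3.10]{De79}, so (A) holds. Suppose that $\bT_o$ is maximal. The roots are distinct characters of $\bT_o$. So $V_z$ is the sum of the root lines whose coordinate does not vanish identically on $X_z$.

Write $\bG=\prod_i\Res_{F_i/\QQ}\bH_i$ with $\bH_i$ absolutely simple, and $X=\prod_iX_i$. The domain $X_i$ is a product of discs, one for each non-compact place of $F_i$, and each disc carries one root coordinate. Suppose that the coordinate at a place $v$ of $F_i$ vanishes on $X_z$, and let $z'\in X_z$ be special. The $i$-th components of $z'$ and $o$ factor through the restrictions of scalars of two maximal $F_i$-tori of $\bH_i$. At $v$ both tori are the centralizer of $z'_v=o_v$, so they are equal. This torus has only one fixed point in each disc of $X_i$. Hence $z'$ and $o$ have the same component in $X_i$.

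Special points are dense in $X_z$, so all coordinates of $X_i$ vanish on $X_z$. Thus, for some set $J$ of indices, $V_z$ is the tangent space of the special subdomain $\prod_{i\in J}X_i\times\prod_{i\notin J}\{o_i\}$. This subdomain contains $z$.
\end{proof}

\section{Analytic Subspace Conjecture: Failure of the second part}\label{SecSecond}

This section uses no transcendence theory. Until \S\ref{SubsecEnd}, $o\in\FH_2$ is a special point whose Mumford--Tate group is a maximal torus of $\GSp_4$. The space $T_o\FH_2$ is the sum of two long root lines and one short root line. Let $V$ be the sum of the short root line and one of the long ones. It is bi-$\oQ$ by \S\ref{SubsecRoots}.

\subsection{An example}
Take
\[
o=\begin{pmatrix}i&0\\0&i\sqrt2\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}i/\sqrt2&0\\0&i\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
Both points parametrize products of two CM elliptic curves. The torus $\MT(o)$ is maximal because $\QQ(i)\ne\QQ(\sqrt{-2})$. The Harish--Chandra coordinate of $\tau$ is the symmetric matrix
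\[
z=(\tau-o)(\tau-\bar o)^{-1}(o-\bar o)=\frac{i}{1+\sqrt2}\begin{pmatrix}-\sqrt2&2\\2&0\end{pmatrix}.
\]
The root coordinates are the matrix entries, and $z_{12}$ belongs to the short root. So $z$ lies in the bi-$\oQ$-plane $\{z_{22}=0\}$. But $z_{12}\ne0$, and Lemma~\ref{LemShort} below shows that no proper special subdomain through $o$ has $z$ in its tangent space. This already contradicts (B).

\subsection{The orthogonal model}
We have $\mathrm{PGSp}_4=\mathrm{SO}(N)$ for a rational quadratic space $N$ of dimension $5$ and Witt index $2$, with three positive and two negative squares. The domain $\FH_2$ is one of the two components of
\[
\{[x]\in\mathbb{P}(N_\CC):(x,x)=0,\ (x,\bar x)<0\}.
\]
The morphism $\SSS\to\mathrm{SO}(N)_\RR$ attached to $[x]$ acts by non-trivial characters on $x$ and $\bar x$, and trivially on their orthogonal complement.

The maximal torus $\bT_o$ has five weight lines in $N_{\oQ}$. The line of weight zero is spanned by a vector $e_0\in N$. Index the others by $I:=\{\pm1,\pm2\}$, so that opposite indices have opposite weights and $o$ is the line of index $1$. The group $\Gal(\oQ/\QQ)$ acts on $I$ by signed permutations, and complex conjugation acts by $i\mapsto-i$. This action is transitive: otherwise it would preserve $\{\pm1\}$, and $\bT_o$ would have dimension $1$.

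Let $E\subseteq\oQ$ be the quartic field fixed by the stabilizer of the index $2$. Its embeddings correspond to the elements of $I$, so it has two complex places. Choose $e_2\in N\otimes E$ spanning the line of index $2$, and let $(e_i)_{i\in I}$ be its conjugates. Thus $\sigma e_i=e_{\sigma i}$ and $\bar e_i=e_{-i}$. We have $(e_i,e_j)=0$ unless $i+j=0$. As $(e_1,e_{-1})<0$, the signature forces $(e_2,e_{-2})>0$ and $(e_0,e_0)>0$. Rescale the form by a positive rational number so that $(e_0,e_0)=2$.

The Harish--Chandra chart at $o$ is
\[
(z_+,z_0,z_-)\longmapsto[\,e_1+z_+e_2+z_0e_0+z_-e_{-2}+\ast\, e_{-1}\,],
\]
where the last coefficient is determined by isotropy. Here $z_0$ is the short root coordinate and $z_\pm$ are the long ones. We may assume the labels $\pm2$ chosen so that
\[
V=\{z_-=0\},\qquad\text{that is,}\qquad V\cap\cD=\{[x]\in\FH_2:(x,e_2)=0\}.
\]

\begin{lem}\label{LemShort}
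Let $X'\subsetneq\FH_2$ be a special subdomain through $o$. Then $z_0$ vanishes on $T_oX'$.
\end{lem}

\begin{proof}
Write $X'=\bH(\RR)^+o$ with $\bH$ a $\QQ$-subgroup containing $\bT_o$. Then $T_oX'$ is a sum of root lines. Suppose that it contains the short one. The four short roots are the non-zero weights of $N$, which are permuted transitively by $\Gal(\oQ/\QQ)$. So $\Lie\bH_\CC$ contains all short root spaces. These generate $\mathfrak{so}_5$, so $X'=\FH_2$, a contradiction.
\end{proof}

\subsection{Construction of special points in $V$}

\begin{prop}\label{PropDense}
The special points are dense in $V\cap\cD$ for the usual topology.
\end{prop}

\begin{proof}
We construct Galois-equivariant families $(x_i)_{i\in I}$ of isotropic vectors with $(x_i,e_i)=0$, and with $(x_i,x_j)=0$ for $|i|\ne|j|$. In suitable coordinates the last conditions are linear.

\smallskip\noindent\textit{Step 1: a linear system.}
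For $i\in I$, let $C_i$ be the affine conic of isotropic vectors in $e_0+\sum_{|j|\ne|i|}\CC e_j$, where $j$ runs over $I$. Given $y_i\in C_i$ for all $i$, any vectors $x_i\in y_i+\CC e_i$ satisfy $(x_i,x_i)=(x_i,e_i)=0$. Impose
\begin{equation}\label{EqSystem}
(x_i,x_j)=0\qquad(i=\pm1,\ j=\pm2).
\end{equation}
Since $(e_i,e_j)=0$ for these indices, this is a system of four affine linear equations in four unknowns.

Suppose that $y_{-i}=\bar y_i$. Then \eqref{EqSystem} is the complexification of the real system obtained by requiring $x_{-i}=\bar x_i$. To write the latter, put $f_i:=|(e_i,e_{-i})|^{-1/2}e_i$, so that $(f_1,f_{-1})=-1$ and $(f_2,f_{-2})=1$. There are unique $m,n\in\CC^*$ with
\[
y_2=e_0+mf_1+m^{-1}f_{-1},\qquad y_1=e_0+nf_2-n^{-1}f_{-2}.
\]
Writing $x_i=y_i+s_if_i$, we find
\[
(x_1,x_2)=2-\frac{s_1}{m}-\frac{s_2}{n},\qquad(x_1,\bar x_2)=2-\bar ms_1+n\bar s_2 .
\]
So the real system amounts to $s_1=m(2-s_2/n)$ together with
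\begin{equation}\label{EqReal}
n\bar s_2+\frac{|m|^2}{n}s_2=2(|m|^2-1).
\end{equation}
The left side is an invertible $\RR$-linear function of $s_2$ when $|n|\ne|m|$. In that case \eqref{EqSystem} has a unique complex solution, and this solution depends continuously on $(y_1,y_2)$.

\smallskip\noindent\textit{Step 2: a general point of $V\cap\cD$ is part of a unique solution.}
Take a point of $V\cap\cD$ with $z_+z_0\ne0$; such points are dense. It is represented by a vector
\[
x=e_0+mf_1+m^{-1}f_{-1}+s_2f_2,\qquad m,s_2\in\CC^*.
\]
The inequality $(x,\bar x)<0$ reads $2-|m|^2-|m|^{-2}+|s_2|^2<0$, or equivalently
\begin{equation}\label{EqDisc}
|ms_2|^2<(|m|^2-1)^2 .
\end{equation}
Now regard \eqref{EqReal} as an equation for $n$. With $w:=n\bar s_2$ it becomes
\[
w^2-2(|m|^2-1)w+|ms_2|^2=0 .
\]
By \eqref{EqDisc} it has two distinct real roots, with product $|ms_2|^2>0$. So neither root has absolute value $|ms_2|$. Either root gives $n\in\CC^*$ with $|n|\ne|m|$. Hence there is a pair $(y_1,y_2)\in C_1\times C_2$ for which \eqref{EqSystem} has a unique solution, and in this solution $x_2=x$.

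\smallskip\noindent\textit{Step 3: rational approximation.}
The vectors $e_2$ and $e_{-2}$ are defined over $E$ and span a hyperbolic plane. Since $N\otimes E$ has Witt index $2$, the orthogonal complement of this plane is isotropic over $E$. So $C_2$ is isomorphic over $E$ to a dense open subset of $\mathbb{P}^1$. Choose $\sigma_0\in\Gal(\oQ/\QQ)$ with $\sigma_0(2)=1$. The embeddings $\sigma_0$ and $\id$ represent the two complex places of $E$, so they embed $E$ densely in $\CC^2$. Therefore the pairs $(\sigma_0y,y)$ with $y\in C_2(E)$ are dense in $C_1\times C_2$.

Take such a pair close to the one found in Step~2, and set $y_{\sigma(2)}:=\sigma y$ for $\sigma\in\Gal(\oQ/\QQ)$. The system \eqref{EqSystem} now has algebraic coefficients and a unique solution $(x_i)$. The point $[x_2]$ is as close to $[x]$ as we wish; in particular it lies in $V\cap\cD$. The Galois group permutes the data and the equations. By uniqueness, $\sigma x_i=x_{\sigma i}$ for all $\sigma$ and $i$.

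\smallskip\noindent\textit{Step 4: the point $[x_2]$ is special.}
We have $(x_2,x_{-2})=(x_2,\bar x_2)\ne0$. Applying $\sigma_0$ gives $(x_1,x_{-1})\ne0$. So $x_{\pm1}$ and $x_{\pm2}$ span two orthogonal hyperbolic planes. The subgroup of $\mathrm{SO}(N)_{\oQ}$ preserving each of the four lines $\oQ x_i$ is thus a maximal torus. It is stable under $\Gal(\oQ/\QQ)$, hence defined over $\QQ$. The morphism attached to $[x_2]$ preserves the four lines, so it factors through this torus.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmCounter}}\label{SubsecEnd}
A special subdomain $X'$ through $o$ equals $T_oX'\cap\cD$. If $T_oX'\subseteq V$, then $X'$ lies in the line $\{z_0=z_-=0\}$ by Lemma~\ref{LemShort}. Together with Proposition~\ref{PropDense}, this proves (i).

Special points have algebraic image in $\AAA_2$. So every special $z\in V\cap\cD$ with $z_0\ne0$ contradicts (B). The statement remains false if one drops the requirement $z\in V'$ and asks only that $u(z)$ lie on the Shimura subvariety. Indeed there are at most two subdomains $X'$ as above. For each of them $u^{-1}(u(X'))$ is a closed analytic set of dimension at most $1$, which is nowhere dense in $V\cap\cD$.

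Now let $g\ge2$ and let $o$ be as in (ii). The homology $W_1$ of the abelian surface and its orthogonal complement $W_2$ are rational sub-Hodge structures. They define a special subdomain $\FH_2\times\{o_2\}\subseteq\FH_g$ through $o=(o_1,o_2)$. The maximal torus $\MT(o)$ preserves $W_1$ and $W_2$, so its image $\MT(o_1)$ is a maximal torus of $\GSp(W_1)$. Take $V\subseteq T_{o_1}\FH_2\subseteq T_o\FH_g$ and a special point $z\in V\cap\cD$ with $z_0\ne0$, as above. Then $V$ is bi-$\oQ$, and $z$ is special in $\FH_g$.

Let $X'$ be a special subdomain of $\FH_g$ through $o$ with $z\in T_oX'$. Its tangent space is a sum of root lines, so it contains the short root line of $T_{o_1}\FH_2$. As in Lemma~\ref{LemShort}, the group of $X'$ then contains $\mathrm{Sp}(W_1)$. So $T_oX'\supseteq T_{o_1}\FH_2$, which is not contained in $V$. This proves (ii).

Such points $o$ exist for every $g\ge2$. Take a product of $g$ elliptic curves whose CM fields generate a field of degree $2^g$. The Galois group reverses the Hodge structures of the factors independently, so the Mumford--Tate group has dimension $g+1$. \qed

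\end{document}
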